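# Multiple Scattering: Bounds on the Proximity Force Approximation at Any Coupling and Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The proximity force approximation is known to be exact, at all temperatures, for a weakly coupled surface facing a plane. We remove the restriction to weak coupling. For dispersive media in electromagnetism, and for semitransparent scalar surfaces, we bound the error above and below by explicit integrals of the squared slope. The coupling, the slope and the corrugation amplitude need not be small. The method also proves the derivative expansion through second order, and it extends to two curved bodies.

## 1 Quantum Vacuum Forces Between Curved Bodies

Casimir forces are usually measured between curved bodies and compared with theory through the proximity force approximation (PFA) [1]. Let a mirror fill $z<0$, and let a second body fill $z>h(\mathbf x)$. The PFA replaces the attractive force $F$ by

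$$F_{\rm PFA}=\int d^2x\,P(h(\mathbf x)),\tag{1}$$

where $P$ is the Lifshitz pressure. Milton et al. [2, Sec. 8.1], building on Refs. [3, 4], showed that the PFA is exact at every temperature for scalar $\delta$-function surfaces, to lowest order in both couplings.

For general shapes at finite coupling, the best available description is the derivative expansion of Fosco, Lombardo and Mazzitelli [5]. It was carried over to perfect conductors in Ref. [6] and to real materials in Ref. [7]. That expansion is postulated, or obtained by resumming a perturbation series [8], and it comes with no bound on the remainder. For spheres it is supported by asymptotic evaluations of the scattering series [9]. It can also fail, because Neumann zero modes produce nonlocal terms [10]. Shape-independent bounds exist for an atom near a body [11], but we know of none that controls the error of the PFA.

We shall prove that

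$$-\int d^2x\,Z_-(h)|\nabla h|^2\;\le\;F-F_{\rm PFA}\;\le\;\int d^2x\,Z_+(h)|\nabla h|^2.\tag{2}$$

The $Z_\pm$ are explicit integrals of Lifshitz type. They are of second order in the coupling of the curved body, so the exact weak-coupling PFA is the limit in which the two bounds meet. For perfect conductors at zero temperature,

$$\frac{Z_+}{P}=\frac89-\frac{10}{3\pi^2}<0.552,\qquad \frac{Z_-}{P}=\frac{70}{3\pi^2}-\frac89<1.476.\tag{3}$$

For dielectrics and Drude metals we also prove the derivative expansion. If $h_\ell(\mathbf x)=h(\mathbf x/\ell)$, then

$$F[h_\ell]=\ell^2\int d^2x\,P(h)+\int d^2x\,Z(h)|\nabla h|^2+o(1),\qquad \ell\to\infty,\tag{4}$$

with a function $Z$ that does not depend on the profile.

Throughout, $h$ is locally Lipschitz and $\inf h>0$. Either $h$ is periodic, in which case forces and integrals refer to one cell, or it grows so that

$$\int d^2x\,(1+|\nabla h|^2)\,h^{-3}<\infty.\tag{5}$$

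The gap is empty. The media are nonmagnetic, with $1\le\varepsilon_j(i\zeta)<\infty$, where $j=1$ is the mirror and $j=2$ the body. The zero-frequency term for Drude metals is treated separately in Sec. 6.2. We set $\hbar=c=k_B=1$.

## 2 Multiple-Scattering Form of the Force

At temperature $T$ we put $\zeta=2\pi|m|T$ and abbreviate

$$\int_K=T\sum_{m=-\infty}^\infty\int\frac{d^2k}{(2\pi)^2}.$$

At $T=0$ the sum becomes a frequency integral. Let $\gamma=1$ for the polarization $p={\rm TE}$ and $\gamma=\varepsilon$ for $p={\rm TM}$. We define

$$\kappa=\sqrt{k^2+\zeta^2},\quad \kappa_j=\sqrt{k^2+\varepsilon_j\zeta^2},\quad \bar\kappa_j=\frac{\kappa_j}{\gamma_j},\quad s_j=\frac{\kappa-\bar\kappa_j}{\kappa+\bar\kappa_j}.\tag{6}$$

The reflection coefficients $s_j$ are nonpositive for TE and nonnegative for TM. With $r_j=|s_j|$, the Lifshitz pressure is

$$P(h)=\int_K\sum_p\frac{\kappa\varrho}{1-\varrho},\qquad \varrho=r_1r_2q,\qquad q=e^{-2\kappa h}.\tag{7}$$

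Let a polarization density $\mathbf P$ produce the field $-G_0\mathbf P$ in vacuum, and $-G_1\mathbf P$ when only the mirror is present. Let $\chi$ equal $\varepsilon_2-1$ in the body and zero elsewhere. Our starting point is the standard multiple-scattering free energy [2, 12],

$$\mathcal E=\frac T2\sum_m{\rm Tr}\ln\left[1+\mathsf T_2(G_1-G_0)\right],\qquad \mathsf T_2=\chi(1+G_0\chi)^{-1}.\tag{8}$$

Above the mirror, with the $x$ axis chosen along $\mathbf k$,

$$G_1-G_0=-\int\frac{d^2k}{(2\pi)^2}\sum_p\frac{r_1}{2\kappa}\,\mathbf e\,\mathbf e^\dagger,\qquad
\mathbf e=e^{ikx-\kappa z}\begin{cases}-\zeta\hat{\mathbf y},&{\rm TE},\\ \kappa\hat{\mathbf x}+ik\hat{\mathbf z},&{\rm TM}.\end{cases}\tag{9}$$

Raising the body by $d$ multiplies each dyad by $e^{-2\kappa d}$. The attraction $F=\partial\mathcal E/\partial d$ is therefore

$$F=\frac12\int_K\sum_p r_1Q,\qquad Q=\langle\mathbf e,\chi(1+G_1\chi)^{-1}\mathbf e\rangle.\tag{10}$$

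The logarithm has disappeared. All multiple reflections are contained in the diagonal elements $Q$, which enter with nonnegative weights and can be estimated one at a time.

## 3 Exact Form of the Error

We estimate $Q$ by complementary variational principles, in the hypercircle form of Prager and Synge [13]. The use of locally one-dimensional trial fields goes back to Rayleigh's bounds on conductance [14].

Fix $\zeta$, $\mathbf k$ and $p$. In the periodic case all fields are Bloch periodic with wave vector $\mathbf k$, and we omit the null set of $\mathbf k$ on the reciprocal lattice. Consider square-integrable pairs $X=(\mathbf E,\mathbf B)$ and $Y=(\mathbf D,\mathbf H)$, and the subspaces

$$\mathcal U=\{\nabla\times\mathbf E+\zeta\mathbf B=0,\ \nabla\cdot\mathbf B=0\},\qquad
\mathcal V=\{\nabla\times\mathbf H-\zeta\mathbf D=0,\ \nabla\cdot\mathbf D=0\}.\tag{11}$$

For each nonzero wave vector these conditions select two orthogonal three-dimensional subspaces of $\mathbb C^6$. Hence $\mathcal V=\mathcal U^\perp$.

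Let $\varepsilon(\mathbf r)$ be the permittivity of the whole system. Put $S={\rm diag}(\varepsilon,1)$, $\|X\|^2=\langle X,SX\rangle$ and $J=(\chi\mathbf e,0)$. The scattered field is the unique $X\in\mathcal U$ for which $Y=SX+J$ lies in $\mathcal V$, and $Q=\langle\mathbf e,\chi(\mathbf e+\mathbf E)\rangle$. Define

$$\mathcal Q(X')=\|X'\|^2+2\,{\rm Re}\langle J,X'\rangle+\langle\mathbf e,\chi\mathbf e\rangle
=\int(d\mathbf r)\left[(\varepsilon-\chi)|\mathbf E'|^2+|\mathbf B'|^2+\chi|\mathbf e+\mathbf E'|^2\right].\tag{12}$$

Since $Y$ is orthogonal to $\mathcal U$,

$$\mathcal Q(X')=Q+\|X'-X\|^2\qquad\text{for all }X'\in\mathcal U.\tag{13}$$

Now let $X_0$ and $Y_0=SX_0+J$ be the fields that coincide, on each vertical line, with the solution for parallel media at separation $h(\mathbf x)$. On each line $X_0$ and $Y_0$ are orthogonal, and $\mathcal Q$ takes its parallel-plate value. Thus

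$$\langle X_0,Y_0\rangle=0,\qquad Q_0\equiv\mathcal Q(X_0)=\int d^2x\,\frac{2\kappa r_2q}{1-\varrho}.\tag{14}$$

Replacing $Q$ by $Q_0$ in Eq. (10) gives exactly $F_{\rm PFA}$.

The local fields violate Eq. (11) wherever $\nabla h\ne0$. In Sec. 4 we construct correctors $a$ and $b$, linear in $\nabla h$, such that

$$X_0+a\in\mathcal U,\qquad Y_0+b\in\mathcal V,\qquad {\rm Re}\langle Y_0,a\rangle={\rm Re}\langle X_0,b\rangle=0.\tag{15}$$

Let $\Pi$ be the projection on $\mathcal U$ that is orthogonal for $\|\cdot\|$. Its kernel is $S^{-1}\mathcal V$. The decomposition

$$c\equiv a-S^{-1}b=(X_0+a-X)-S^{-1}(Y_0+b-Y)$$

shows that $\Pi c=X_0+a-X$. By Eq. (15), $\mathcal Q(X_0+a)=Q_0+\|a\|^2$. Equation (13) then gives the error exactly:

$$Q-Q_0=\|a\|^2-\|\Pi c\|^2.\tag{16}$$

Next, $\langle X_0+a,Y_0+b\rangle=0$, together with Eqs. (14) and (15), implies ${\rm Re}\langle a,b\rangle=0$. Therefore $\|c\|^2=\|a\|^2+\|S^{-1}b\|^2$. Since $0\le\|\Pi c\|\le\|c\|$,

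$$-\|S^{-1}b\|^2\le Q-Q_0\le\|a\|^2.\tag{17}$$

## 4 Dispersive Media

### 4.1 Parallel Solution

We suppress the factor $e^{ikx}$ and write $\mathbf g=\nabla h$. A prime denotes $\partial_z$, and a dot denotes $\partial_h$ at fixed $z$. The total fields for parallel media are

$${\rm TE}:\ \mathbf E=-\zeta v\hat{\mathbf y},\ \ \mathbf B=(-v',0,ikv);\qquad {\rm TM}:\ \mathbf H=\zeta v\hat{\mathbf y},\ \ \mathbf D=(-v',0,ikv),$$

where

$$v=\begin{cases}\eta_1e^{\kappa_1z},&z<0,\\ e^{-\kappa z}+\beta(e^{\kappa z}+s_1e^{-\kappa z}),&0<z<h,\\ \eta_2e^{-\kappa_2(z-h)},&z>h,\end{cases}\tag{18}$$

$$\beta=\frac{s_2q}{1-\varrho},\qquad \eta_1=(1+s_1)\beta,\qquad \eta_2=\frac{(1+s_2)e^{-\kappa h}}{1-\varrho}.$$

The fields $X_0$ and $Y_0$ follow on subtracting, for $z>0$, the vacuum fields generated by $e^{-\kappa z}$. The same subtraction is understood in the potentials below. It does not depend on $h$, so it does not affect the correctors. After it is made, $v$ and $f=v'/\gamma$ are continuous at both interfaces.

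Let $\theta$ equal 1 in the body and 0 elsewhere, so that $\theta_1=0$ and $\theta_2=1$. Then $\dot\beta=-\Lambda_1\beta$, and in medium $j$

$$\dot v=-\Lambda_jv-\theta_jv',\qquad \Lambda_1=\frac{2\kappa}{1-\varrho},\qquad \Lambda_2=\kappa\frac{1+\varrho}{1-\varrho}.\tag{19}$$

### 4.2 Correctors

The conditions (11) hold automatically if $(\mathbf E,\mathbf B)$, or $\pm(-\mathbf H,\mathbf D)$, has the form

$$(-\nabla\phi-\zeta\mathbf A,\ \nabla\times\mathbf A).\tag{20}$$

We therefore insert $h(\mathbf x)$ into potentials for the parallel solution. The extra terms produced by differentiation are the correctors. Two types occur.

*Type I.* The pair $(\mathbf E,\mathbf B)$ for TE and the pair $(-\mathbf H,\mathbf D)$ for TM both come from $\phi=0$ and $\mathbf A=v\hat{\mathbf y}$. The corrector is

$$(0,\ g_x\dot v\,\hat{\mathbf z}).\tag{21}$$

It carries the weight $1/\gamma$ in the norms of Eq. (17).

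*Type II.* The pair $(\mathbf E,\mathbf B)$ for TM and the pair $(\mathbf H,-\mathbf D)$ for TE both equal

$$\big((-f,0,ikv/\gamma),\ \zeta\varepsilon v\hat{\mathbf y}/\gamma\big).$$

The two entries carry the weights $\gamma$ and $\gamma/\varepsilon$. Put $n=(\varepsilon-1)v/\gamma$. The wave equation can then be written in two ways:

$$f'=\kappa^2v/\gamma+\zeta^2n=\varepsilon\kappa^2v/\gamma-k^2n.\tag{22}$$

We choose

$$\phi=-\frac{ik}{\kappa^2}f,\qquad \mathbf A=\frac{\zeta}{\kappa^2}\left[f\hat{\mathbf x}+ikn\,(\hat{\mathbf z}-\theta\mathbf g)\right].\tag{23}$$

For constant $h$, Eq. (22) shows that these potentials reproduce the pair.

The function $n$ jumps at the interfaces, but the vector multiplying it is normal to them. More precisely, its contribution from each medium has the form $U_1\nabla U_2$. Here $U_1=\eta_j(h)e^{ikx}$, and $U_2$ is a Lipschitz function of $z-\theta_jh$ that is constant outside that medium. The curl is $\nabla U_1\times\nabla U_2$, which contains neither a surface term nor a second derivative of $h$. The corrector is

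$$\frac1{\kappa^2}\Big(ik(\dot f+\theta\zeta^2n)\,\mathbf g,\ \ \zeta\,\mathbf g\times\big[(\dot f-\theta k^2n)\hat{\mathbf x}+ik(\dot n+\theta n')\hat{\mathbf z}\big]\Big).\tag{24}$$

All the local fields have real horizontal components and imaginary vertical components. In Eqs. (21) and (24) the reverse is true. The last conditions in Eq. (15) therefore hold point by point.

### 4.3 The Bounds

In medium $j$, Eqs. (19) and (22) give

$$\dot f+\theta\zeta^2n=-\Lambda_jf-\theta_j\kappa^2\frac v\gamma,\qquad \dot f-\theta k^2n=-\Lambda_jf-\theta_j\varepsilon_j\kappa^2\frac v\gamma,\qquad \dot n+\theta n'=-\Lambda_jn.$$

There we also have $\int dz\,v^2/\gamma=\bar\kappa_j\eta_j^2/2\kappa_j^2$. Averaging over the direction of $\mathbf k$ replaces $g_x^2$ and $g_y^2$ by $|\mathbf g|^2/2$. The averaged squared norms of the correctors are then $\int d^2x\,N^{\rm I,II}|\mathbf g|^2$, with

$$N^{\rm I}=\frac12I_++\frac12\sum_j\bar\kappa_j\eta_j^2M_j^{\rm I},\qquad
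N^{\rm II}=\frac{2k^2+\zeta^2}{2\kappa^2}I_-+\frac12\sum_j\bar\kappa_j\eta_j^2M_j^{\rm II}.\tag{25}$$

The gap contributes

$$I_\pm=\Lambda_1^2\beta^2\int_0^hdz\,(e^{\kappa z}\pm s_1e^{-\kappa z})^2=\Lambda_1^2\beta^2\left[\frac{(1-q)(1+r_1^2q)}{2\kappa q}\pm2s_1h\right],\tag{26}$$

and the media contribute

$$M_j^{\rm I}=\frac12\left(\frac{\Lambda_j}{\kappa_j}-\theta_j\right)^2,\tag{27a}$$

$$M_j^{\rm II}=\frac1{\kappa^4\kappa_j^2}\left[k^2(\Lambda_j\kappa_j-\theta_j\kappa^2)^2+\frac{\zeta^2}{2\varepsilon_j}(\Lambda_j\kappa_j-\theta_j\varepsilon_j\kappa^2)^2+\frac{k^2\zeta^2}{\varepsilon_j}(\varepsilon_j-1)^2\Lambda_j^2\right].\tag{27b}$$

Inserting Eq. (17) in Eq. (10) proves Eq. (2), with

$$Z_\pm(h)=\frac12\int_K\sum_pr_1N_\pm,\qquad (N_+,N_-)=\begin{cases}(N^{\rm I},N^{\rm II}),&{\rm TE},\\(N^{\rm II},N^{\rm I}),&{\rm TM}.\end{cases}\tag{28}$$

Suppose $\varepsilon_2-1$ is uniformly of order $t\ll1$. Then so are $r_2$, $\kappa_2/\kappa-1$ and $\Lambda_2/\kappa-1$. Hence $Z_\pm=O(t^2)$, while $P$ is of order $t$. The PFA is thus exact for a dilute body, however strongly the mirror reflects.

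### 4.4 Dependence on Material and Temperature

A simple majorant shows that the integrals (28) converge. Put $L=2/(1-\varrho)\ge2$, so that $0\le\Lambda_j\le\kappa L$.

In the gap, $|\dot v|$ and $|\dot f|/\kappa$ are at most $2\kappa L|\beta|e^{\kappa z}$, and $\int_0^he^{2\kappa z}dz\le(1-\varrho)/2\kappa q$. Hence $I_\pm\le8\kappa q/(1-\varrho)^3$.

In the media, $\bar\kappa_j(1+s_j)^2=\kappa(1-r_j^2)\le2\kappa(1-\varrho)$, so that $\frac12\bar\kappa_j\eta_j^2\le\kappa q/(1-\varrho)$. Using $\kappa\le\kappa_j$ and $\varepsilon_j\zeta^2\le\kappa_j^2$, we find $M_j^{\rm I}\le L^2/2$ and, term by term,

$$M_j^{\rm II}\le\frac{L^2k^2}{\kappa^2}+\left(\frac{L^2\zeta^2}{2\kappa^2}+\frac12\right)+\frac{L^2k^2}{\kappa^2}\le\frac{17}8L^2.$$

Adding the three regions gives

$$N_\pm\le\frac{25\,\kappa q}{(1-\varrho)^3}.\tag{29}$$

For $m\ne0$ we use $\varrho\le q$. The $\mathbf k$ integral of the resulting majorant decreases with $\zeta$, so the sum over $m\neq0$ is at most the zero-temperature integral

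$$\frac{25}{2\pi^2}\int_0^\infty\frac{\kappa^3q\,d\kappa}{(1-q)^3}=\frac{75\,[\zeta_R(2)+\zeta_R(3)]}{32\pi^2h^4}<\frac{0.68}{h^4},$$

where $\zeta_R$ is the Riemann zeta function.

At $m=0$ only TM contributes, and $\varrho=\rho_0q$ with $\rho_0=\prod_j\frac{\varepsilon_j(0)-1}{\varepsilon_j(0)+1}<1$. This term is at most

$$\frac{25T}{32\pi h^3}\sum_{l\ge1}\rho_0^{\,l-1}\left(\frac1l+\frac1{l^2}\right).$$

For every dispersion law and every temperature, therefore,

$$Z_\pm(h)\le W(h)\equiv\frac{0.68}{h^4}+\frac{T}{2h^3}\,\frac{|\ln(1-\rho_0)|}{\rho_0}.\tag{30}$$

Both sides of Eq. (2) are thus finite. Raising the body leaves $\nabla h$ unchanged, so integrating Eq. (2) over the displacement also bounds the free energy.

## 5 Perfect Conductors: Corrugations and Lenses

By Eqs. (12) and (13), $Q$ increases with $\varepsilon_1$, with $\varepsilon_2$, and when the body is enlarged. The weight $r_1$ also increases with $\varepsilon_1$. At $T=0$ we obtain the force between perfect conductors as the monotone limit $\varepsilon_j\to\infty$. Equation (29) allows this limit to be taken inside Eq. (28).

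The contributions of the media vanish with $1-r_j^2$. With $u=\kappa h$, the gap integral entering $N_\pm$ becomes $\kappa j_\mp(u)$ for both polarizations, where

$$j_\pm(u)=\frac{\sinh u\cosh u\pm u}{2\sinh^4u}=\sum_{l\ge1}\left[2l^2\pm\frac43(l^3-l)u\right]e^{-2lu}.$$

For $\nu>2$, termwise integration gives

$$\int_0^\infty u^\nu j_\pm\,du=\frac{\Gamma(\nu+1)}{2^\nu}\left\{\zeta_R(\nu-1)\pm\frac{\nu+1}3\left[\zeta_R(\nu-1)-\zeta_R(\nu+1)\right]\right\}.\tag{31}$$

Averaged over the directions of $(\zeta,\mathbf k)$, the two prefactors of $I_\pm$ in Eq. (25) add up to $\frac12+\frac56=\frac43$. Thus

$$Z_\pm=\frac1{3\pi^2h^4}\int_0^\infty u^3j_\mp\,du.$$

The integral equals $\pi^4/90-\pi^2/24$ for $j_-$ and $7\pi^2/24-\pi^4/90$ for $j_+$. Dividing by $P=\pi^2/240h^4$ yields Eq. (3), or

$$1-1.476\,\Delta\le\frac F{F_{\rm PFA}}\le1+0.552\,\Delta,\qquad \Delta=\frac{\int d^2x\,|\nabla h|^2h^{-4}}{\int d^2x\,h^{-4}}.\tag{32}$$

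The asymptotic coefficient of Ref. [6], $\frac23(1-15/\pi^2)\approx-0.347$, lies inside this interval.

For a corrugation $h=d+h_0\sin k_0y$ with $0\le h_0<d$, the integrals are elementary:

$$\Delta=\frac{k_0^2h_0^2\,(d^2-h_0^2)}{2d^2+3h_0^2}\le0.0751\,(k_0d)^2.\tag{33}$$

The relative error of the PFA is thus at most $0.111\,(k_0d)^2$ for every amplitude short of contact.

For a paraboloidal lens $h=d+|\mathbf x|^2/2R$, we have $F_{\rm PFA}=\pi^3R/360d^3$ and $\Delta=d/R$. Equation (32) then holds for every value of $d/R$. A sphere of radius $R$ at distance $d$ lies inside this paraboloid, so the upper bound holds for the sphere as well.

## 6 Semitransparent Surfaces

### 6.1 Arbitrary Coupling

We return to the scalar model of Refs. [2, 4], with

$$V_1=\lambda_1\delta(z),\qquad V_2=\lambda_2\delta(z-h(\mathbf x)),\qquad \lambda_j>0.$$

Here $\lambda_2$ is the strength per projected area. Equations (7), (10), (18) and (19) hold with one polarization, $\kappa_j=\kappa$, and $r_j=-s_j=\lambda_j/(\lambda_j+2\kappa)$. Now $Q$ is the infimum of

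$$\mathcal Q(w)=\int(d\mathbf r)\left[|\nabla w|^2+(\zeta^2+V_1)|w|^2+V_2|e^{ikx-\kappa z}+w|^2\right].$$

Let $w_0$ be the local scattered field. Its lateral gradient is $i\mathbf kw_0+\mathbf g\dot ve^{ikx}$. Put $w=w_0+\varphi$, integrate the term containing $i\mathbf kw_0\cdot\nabla\bar\varphi$ by parts, and use the equation that $w_0$ obeys on each vertical line. Since $v$ is real, the result is

$$\mathcal Q=Q_0+\int(d\mathbf r)\left|\nabla_{\mathbf x}\varphi+\mathbf g\dot ve^{ikx}\right|^2+\langle\varphi,\mathsf K\varphi\rangle-2\,{\rm Re}\langle\varphi,ikg_x\dot ve^{ikx}\rangle,\tag{34}$$

where $\mathsf K=-\partial_z^2+\zeta^2+V_1+V_2$ acts on each line separately.

Taking $\varphi=0$ gives an upper bound. Dropping the square and minimizing the remainder line by line gives a lower bound. Hence Eq. (2) holds with $Z_\pm=\frac12\int_Kr_1N_\pm$ and

$$N_+=\int dz\,\dot v^2,\qquad N_-=\frac{k^2}2\int dz\,\dot v\,\mathsf K^{-1}\dot v.\tag{35}$$

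To estimate these, note that $2\kappa r_2/(1-r_2)=\lambda_2$, and that $1-\varrho$ is at least as large as each of $1-r_1$, $1-r_2$ and $1-r_1q$. Equations (18) and (19) then give

$$|\dot v|\le\lambda_2e^{-\kappa h}e^{-\kappa|z-h|}.$$

On each line, the Cauchy–Schwarz inequality gives $|\varphi(z)|^2\le(\lambda_1^{-1}+|z|)\int dz\,\bar\varphi\,\mathsf K\varphi$. It follows that

$$\int dz\,\dot v\,\mathsf K^{-1}\dot v\le\int dz\,|\dot v|\int dz\,(\lambda_1^{-1}+|z|)|\dot v|,$$

and so

$$N_+\le\frac{\lambda_2^2q}\kappa,\qquad N_-\le2\lambda_2^2q\left(\frac1{\lambda_1}+h+\frac1\kappa\right).\tag{36}$$

At every temperature and every fixed $\lambda_1$, the $Z_\pm$ are therefore finite and $O(\lambda_2^2)$. To lowest order in both couplings,

$$P=\frac{\lambda_1\lambda_2T}{16\pi h}\coth2\pi Th,$$

which reproduces the exact PFA of Ref. [2].

Equation (34) does not use the special form of $V_2$. It holds for any $V_2\ge0$ above the mirror, with $\mathbf g\dot v$ replaced by $\nabla_{\mathbf x}v$, provided the latter is square integrable. This allows several sheets, or a strength fixed per unit of true area on a smooth surface.

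### 6.2 Drude Metals

For Drude metals at $T>0$, the terms with $m\ne0$ are covered by Sec. 4. The $m=0$ term has no TE part, and its TM part is the scalar Dirichlet problem [7].

Equation (34) applies to that problem, with $\varphi$ vanishing outside the gap. In the gap $\dot v=\kappa\sinh\kappa z/\sinh^2u$, and $\mathsf K\ge\pi^2/h^2$. Thus $N_+=\kappa j_-$ and $N_-\le k^2h^2\kappa j_-/2\pi^2$.

The static pressure is $P^{(0)}=T\zeta_R(3)/8\pi h^3$. Equation (31), with $\nu\to2$ and with $\nu=4$, gives

$$\frac{Z_+^{(0)}}{P^{(0)}}=1-\frac1{3\zeta_R(3)}<0.723,\qquad \frac{Z_-^{(0)}}{P^{(0)}}\le\frac{5\zeta_R(5)-2\zeta_R(3)}{2\pi^2\zeta_R(3)}<0.118.\tag{37}$$

With these as the $m=0$ terms, Eq. (2) holds for Drude metals at all temperatures.

## 7 Derivative Expansion

### 7.1 Existence of the Limit

Equation (4) follows from the identity (16) by a convergence argument of the kind used in homogenization theory [15].

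For the profile $h_\ell$, remove the phase $e^{ikx}$, put $\mathbf x=\ell\mathbf x'$, and multiply all fields by $\ell$. This transformation is unitary. Because the correctors are linear in the slope, it makes $S$, $a$, $b$ and $c$ independent of $\ell$. The only remaining dependence is in the spaces $\mathcal U_\ell$ and $\mathcal V_\ell$, which are defined by Eq. (11) with

$$\nabla_\ell=(i\mathbf k+\ell^{-1}\nabla_{\mathbf x'},\ \partial_z).$$

Let $\mathcal U_\infty$, $\mathcal V_\infty$ and $\Pi_\infty$ correspond to $\nabla_\infty=(i\mathbf k,\partial_z)$, with $k>0$. Fourier transformation in $z$ shows that these two spaces are orthogonal complements. It also shows that their elements have potentials (20) that are square integrable together with their $z$ derivatives. Fields with smooth potentials of compact support are therefore dense in each space. (In the periodic case the potentials are periodic in $\mathbf x'$ and of compact support in $z$.)

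Write $c=X_\infty+S^{-1}Y_\infty$, with $X_\infty=\Pi_\infty c\in\mathcal U_\infty$ and $Y_\infty\in\mathcal V_\infty$. Approximate both terms to within $\delta$ using such smooth potentials. Applying $\nabla_\ell$ to the same potentials gives $X_\ell\in\mathcal U_\ell$ and $Y_\ell\in\mathcal V_\ell$, which differ from the approximants by $O(1/\ell)$. Since $\Pi_\ell(X_\ell+S^{-1}Y_\ell)=X_\ell$ and $\Pi_\ell$ has norm one,

$$\limsup_{\ell\to\infty}\|\Pi_\ell c-\Pi_\infty c\|\le3\delta.$$

As $\delta$ is arbitrary,

$$Q-Q_0\to\|a\|^2-\|\Pi_\infty c\|^2.\tag{38}$$

The projection $\Pi_\infty$ acts on each vertical line separately, and depends there only on the local value of $h$. After averaging over the direction of $\mathbf k$, the right side of Eq. (38) therefore has the form $\int d^2x\,N(h)|\nabla h|^2$.

By Eqs. (17) and (30), $|Q-Q_0|$ has an integrable majorant independent of $\ell$. Dominated convergence in Eq. (10) proves Eq. (4), with $Z=\frac12\int_K\sum_pr_1N$. No second derivative of $h$ has been needed.

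The same argument identifies $Z$. Take $h=d+t\psi$ with $\psi$ periodic. As $t\to0$, $S$ converges boundedly almost everywhere, and $a/t$ and $c/t$ converge in norm. These changes add only $o(1)$ to the estimate above, and Eq. (29) still supplies a majorant. Hence

$$t^{-2}(F-F_{\rm PFA})\to Z(d)\int d^2x\,|\nabla\psi|^2$$

as $t\to0$ and $\ell\to\infty$ in any manner. Taking $t\to0$ first is the perturbative matching used in Ref. [7]. The free-energy coefficient $\alpha(h)$ computed there is therefore the true one, and $Z=d\alpha/dh$.

### 7.2 Static Term for Metals

For the Dirichlet problem at $\zeta=0$, an integration by parts in $z$ brings Eq. (34) to the form (16). The norm is now that of $L^2$ on the gap, and

$$a=e^{ikx}(\mathbf g\dot v,\,0),\qquad c=e^{ikx}\Big(\mathbf g\dot v,\ ikg_x\int_0^z\dot v\,dz'\Big).$$

The space $\mathcal U$ is the closure of the gradients of test functions supported in the gap. All curls are orthogonal to it.

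A field $\mathbf Y$ orthogonal to $\mathcal U_\infty$ obeys $ikY_x+Y_z'=0$. It therefore equals $\nabla_\infty\times\mathbf C$, with $\mathbf C=(0,Y_z,-Y_y)/ik$. Cutting off $\mathbf C$ and smoothing it in $\mathbf x'$ at fixed $z/h$ supplies the approximating potentials. The proof of Eq. (38) is then unchanged, and Eq. (37) supplies the majorant. Thus Eq. (4) holds for Drude metals.

In this case $N$ is easily evaluated. Replace $\nabla_{\mathbf x}$ by $i\mathbf k$ in Eq. (34) and minimize, using the Dirichlet solution

$$(\kappa^2-\partial_z^2)^{-1}\sinh\kappa z=\frac{h\coth u\,\sinh\kappa z-z\cosh\kappa z}{2\kappa}.$$

This gives

$$N=\kappa j_--\frac{k^2}{2\kappa}\left(j_+-\frac{u^2\cosh u}{\sinh^5u}\right).\tag{39}$$

An integration by parts shows that

$$\int_0^\infty\frac{u^{\nu+2}\cosh u}{\sinh^5u}\,du=\frac{\nu+2}4\int_0^\infty u^\nu(j_+-j_-)\,du.$$

Equation (31) with $\nu\to2$ then yields

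$$\frac{Z^{(0)}}{P^{(0)}}=\frac12+\frac1{12\zeta_R(3)}\approx0.569.$$

Integrating Eq. (39) over all frequencies at $T=0$ gives the ratio $2/3$. Both values agree with the perturbative results of Refs. [5, 10], which provides an independent check.

## 8 Two Curved Surfaces

Finally, let two dielectric bodies fill $z<-h_1(\mathbf x)$ and $z>h_2(\mathbf x)$. Both profiles obey the conditions of Sec. 1, and either both are periodic with a common cell or both satisfy Eq. (5). This includes corrugated gears whose teeth do not interlock. The PFA, and $\varrho$, now refer to the separation $h_1+h_2$.

Let $\chi$ be the susceptibility of both bodies together, and put $\mathsf T=\chi(1+G_0\chi)^{-1}$. Let $\mathbf e_+$ equal $\mathbf e$ for $z>0$ and vanish for $z<0$, and let $\mathbf e_-$ be its mirror image. The part of $G_0$ that connects the bodies is

$$\int\frac{d^2k}{(2\pi)^2}\sum_p\frac{\mathbf e_+\mathbf e_-^\dagger+\mathbf e_-\mathbf e_+^\dagger}{2\kappa}.$$

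Separating the bodies by a further distance $d$ multiplies each dyad by $e^{-\kappa d}$. With $Q(\mathbf e)=\langle\mathbf e,\mathsf T\mathbf e\rangle$, the normal force is therefore

$$F=-\frac12\int_K\sum_p{\rm Re}\langle\mathbf e_-,\mathsf T\mathbf e_+\rangle=\frac18\int_K\sum_p\left[Q(\mathbf e_+-\mathbf e_-)-Q(\mathbf e_++\mathbf e_-)\right].\tag{40}$$

Section 3 applies to each $Q$, and the correctors are linear in the incident field. If $a_\pm$ and $b_\pm$ belong to $\mathbf e_\pm$, Eq. (17) gives

$$|F-F_{\rm PFA}|\le\frac14\int_K\sum_p\sum_\pm\left(\|a_\pm\|^2+\|S^{-1}b_\pm\|^2\right).\tag{41}$$

For $\mathbf e_+$, the parallel solution is Eq. (18) with $h=h_1+h_2$ and $z$ replaced by $z+h_1$, multiplied by $e^{\kappa h_1}$. In Eq. (23) we replace $\hat{\mathbf z}$ by $\hat{\mathbf z}+\nabla h_1$ inside the lower body. Each corrector is then a sum of two terms of the form (21) or (24). In term $i$ we have $\mathbf g=\nabla h_i$, the dot means $\partial/\partial h_i$, and $\theta$ equals $(-1)^i$ in body $i$ and zero elsewhere.

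The logarithmic derivatives of the two scattered amplitudes in the gap, and of the two surface amplitudes, all lie in $[-\kappa L,0]$. The estimates of Sec. 4.4 therefore give Eq. (29) for each term, with $e^{-2\kappa h_2}$ in place of $q$ in the numerator. Adding the two terms costs a factor of 2 in the squared norm. The same holds for $\mathbf e_-$, with $e^{-2\kappa h_1}$. Since $\varrho\le r_1r_2e^{-2\kappa h_i}$, we obtain

$$|F-F_{\rm PFA}|\le2\int d^2x\,\left[W(h_1)+W(h_2)\right]\left(|\nabla h_1|^2+|\nabla h_2|^2\right).\tag{42}$$

The argument of Sec. 7.1 also applies to each $Q$ in Eq. (40). When both profiles are stretched, $F-F_{\rm PFA}$ tends to a local functional quadratic in $\nabla h_1$ and $\nabla h_2$.

## 9 Conclusions

The exactness of the PFA at weak coupling is the limiting case of an inequality that holds at every coupling and temperature. The inequality requires only the parallel-plate solution. It gives error bars at finite slope and separation, and it supplies the uniform control needed to prove the derivative expansion.

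We do not claim that the constants are optimal. For compact electromagnetic bodies, such as a complete sphere, we have obtained only an upper bound. Perfect conductors and the plasma model at $T>0$ are not covered. Their static magnetic mode is of Neumann type, for which the first correction to the PFA is known to be nonlocal [10].

## References

1. B. Derjaguin, Kolloid Z. **69**, 155 (1934).
2. K. A. Milton, J. Wagner, P. Parashar, I. Cavero-Peláez, I. Brevik and S. Å. Ellingsen, *Multiple scattering: dispersion, temperature dependence, and annular pistons*, arXiv:1007.3462.
3. R. S. Decca et al., Phys. Rev. D **79**, 124021 (2009).
4. K. A. Milton, P. Parashar, J. Wagner and K. V. Shajesh, arXiv:0909.0977.
5. C. D. Fosco, F. C. Lombardo and F. D. Mazzitelli, Phys. Rev. D **84**, 105031 (2011), arXiv:1109.2123.
6. G. Bimonte, T. Emig, R. L. Jaffe and M. Kardar, EPL **97**, 50001 (2012), arXiv:1110.1082.
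7. G. Bimonte, T. Emig and M. Kardar, Appl. Phys. Lett. **100**, 074110 (2012), arXiv:1112.1366.
8. C. D. Fosco, F. C. Lombardo and F. D. Mazzitelli, arXiv:1404.5911; reviewed in arXiv:2402.17864.
9. L. P. Teo, M. Bordag and V. Nikolaev, Phys. Rev. D **84**, 125037 (2011); B. Spreng, M. Hartmann, V. Henning, P. A. Maia Neto and G.-L. Ingold, Phys. Rev. A **97**, 062504 (2018).
10. C. D. Fosco, F. C. Lombardo and F. D. Mazzitelli, arXiv:1206.2049; C. D. Fosco and F. D. Mazzitelli, *Neumann zero modes and the locality of the derivative expansion*, arXiv:2611.19953.
11. P. S. Venkataram, S. Molesky, P. Chao and A. W. Rodriguez, arXiv:1911.10295.
12. O. Kenneth and I. Klich, Phys. Rev. B **78**, 014103 (2008), arXiv:0707.4017.
13. W. Prager and J. L. Synge, Quart. Appl. Math. **5**, 241 (1947).
14. Lord Rayleigh, *The Theory of Sound*, Vol. II, 2nd ed. (Macmillan, London, 1896).
15. V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, Berlin, 1994).
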